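\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Zp}{\Z_{(p)}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\begin{document}

\title[Congruences by summation by parts]{Congruences for quantum modular forms by summation by parts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Guerzhoy, Kent, and Rolen extended the prime power congruences for the Fishburn numbers to the expansions at $q=1$ of a large class of partial theta functions. We prove their theorem using only summation by parts and one binomial identity. The proof does not need their assumption that the periodic coefficients are ``good.'' Like the original, it applies to primes not dividing the period. This restriction is missing from the original statement, and we show by an example that it cannot be omitted.
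\end{abstract}

\maketitle

\section{Introduction and statement of results}

One of Zagier's first examples of a quantum modular form \cite{ZagierQMF} comes from Kontsevich's series
\[
F(q):=\sum_{n\geq0}(1-q)(1-q^2)\cdots(1-q^n).
\]
The \emph{Fishburn numbers} $\xi(n)$ are its coefficients as a formal power series in $1-q$. They can also be read off from a partial theta function, since Zagier's ``strange identity'' \cite{Zagier} gives the asymptotic expansion
\begin{equation}\label{strange}
-\frac12\sum_{n\geq1}n\left(\frac{12}{n}\right)q^{\frac{n^2-1}{24}}\sim\sum_{n\geq0}\xi(n)(1-q)^n\qquad(q\to1^-).
\end{equation}
Andrews and Sellers \cite{AS} found linear congruences for $\xi(n)$ modulo half of all primes. Garvan \cite{Garvan} added to their list, and Straub \cite{Straub} lifted the congruences to prime powers (see also Ahlgren and Kim \cite{AK}). A typical case is
\[
\xi\left(5^An-1\right)\equiv\xi\left(5^An-2\right)\equiv0\pmod{5^A}\qquad(A,n\in\N).
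\]

Guerzhoy, Kent, and Rolen \cite{GKR} showed that such congruences are a general feature of partial theta functions. The purpose of this paper is to give a short proof of their theorem. Throughout, $a$ and $b>0$ are integers, and $\chi\colon\Z\to\Z$ has period $M$ and mean value zero. For $0<q<1$, set
\[
P_{a,b,\chi}(q):=\sum_{n\geq0}n\chi(n)q^{\frac{n^2-a^2}{b}},
\]
and define the numbers $H_{a,b,\chi}(N)$ by
\begin{equation}\label{Hdef}
P_{a,b,\chi}(q)\sim\sum_{N\geq0}H_{a,b,\chi}(N)(1-q)^N\qquad(q\to1^-).
\end{equation}
The existence of this expansion will come out of the proof. Congruences modulo powers of a prime $p$ are taken in $\Zp$, the ring of rational numbers with denominator prime to $p$. For $p\nmid b$, let $\beta$ be the digit multiplying $p^1$ in the $p$-adic expansion of $-a^2/b$.

\begin{theorem}[{cf.\ \cite[Theorem 1.1]{GKR}}]\label{main}
Let $p\nmid bM$ be a prime and let $B\in\N$. Assume one of the following.
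\begin{enumerate}
\item We have $\left(\frac{a^2-jb}{p}\right)=-1$ for $1\leq j\leq B$.
\item We have $\beta\neq p-1$, and $\left(\frac{a^2-jb}{p}\right)\neq1$ for $1\leq j\leq B$.
\end{enumerate}
Then for every $N\geq0$,
\begin{equation}\label{divis}
H_{a,b,\chi}(N)\in(N+1)(N+2)\cdots(N+B)\,\Zp.
\end{equation}
In particular, for all $A,n\in\N$,
\[
H_{a,b,\chi}\left(p^An-B\right)\equiv0\pmod{p^A}.
\]
\end{theorem}

\noindent{\it Three remarks.}

\noindent 1) The statement in \cite{GKR} asks only that $p\nmid b$. Its proof, however, rests on \cite[Theorem 2.1]{GKR}, which assumes $p\nmid M$, and \emph{without this assumption the statement is false}. Section \ref{counter} gives a counterexample, together with a condition under which $p\mid M$ can be allowed. In the applications made in \cite{GKR} one has $M\mid b$, so these are unaffected.

\smallskip
\noindent 2) Two hypotheses of \cite{GKR} have been dropped. The first is that $P_{a,b,\chi}\in\Z[[q]]$, of which we keep only the consequence $b>0$. The second is that $\chi$ is \emph{good}. This means that $\chi$ takes values in $\{0,\pm1\}$ and is a sum of differences $\psi_u-\psi_{Cu}$ with $(C,M)=1$, where $\psi_u$ is the indicator function of $u+M\Z$.

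\smallskip
\noindent 3) The symbol $\left(\frac{\cdot}{p}\right)$ is $1$ on nonzero squares modulo $p$, is $-1$ on nonsquares, and is $0$ on multiples of $p$. With this reading the prime $p=2$ is allowed.

\smallskip
As in \cite[Corollary 1.2]{GKR}, the case $B=1$ yields congruences for many primes.

\begin{corollary}\label{cor}
If $a^2-b$ is not a square, then there is a set of primes $p$ of density $1/2$ for which $H_{a,b,\chi}(p^An-1)\equiv0\pmod{p^A}$ for all $A,n\in\N$.
\end{corollary}

We know of two earlier approaches. The proof in \cite{GKR} first writes $H_{a,b,\chi}(N)$ in terms of values of the analytically continued $L$-function of $\chi$, using a Mellin transform and Stirling inversion. It then expresses generalized Bernoulli numbers as $p$-adic limits, regularizes them, and removes the regularization using the goodness of $\chi$. This reduces the theorem to congruences for the numbers $x\binom{(x^2-a^2)/b}{N}$, which are obtained from Kummer's theorem on carries. The second approach goes back to \cite{AS} and dissects the partial sums of series such as $F$. Ahlgren, Kim, and Lovejoy \cite{AKL} gave it a general form, which was applied to torus knots in \cite{Torus}. It also uses $L$-values, and it requires a strange identity, so it does not reach all $\chi$.

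Our proof replaces the whole reduction by one observation: to any given order at $q=1$, the series $P_{a,b,\chi}$ is a \emph{finite} $\Z[1/M]$-linear combination of the terms $xq^y$, where $y=(x^2-a^2)/b$. Each such term is the $B$th derivative of
\[
\frac{x}{(y+1)\cdots(y+B)}\,q^{y+B}.
\]
Either hypothesis of Theorem \ref{main} makes this fraction $p$-integral, and differentiating $B$ times produces the factor in \eqref{divis}. Thus both parts are proved at once, with no $L$-functions, $p$-adic limits, or counting of carries.

Several ingredients have earlier sources. The idea of reducing to $x\binom yN$ is from \cite{GKR}, and the condition on $\beta$ originates in \cite{Straub}. Repeated summation by parts is classical. For alternating series it is Euler's transformation, which Sondow \cite{Sondow} used to evaluate $\zeta(s)$ at negative integers. The integrality it yields here is an elementary form of the standard fact that $\chi$ defines a $p$-adic measure when $p\nmid M$ (cf.\ \cite[Chapter 3]{Hida}). None of these works is needed to follow the proof.

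Section \ref{prelim} contains the reduction to a finite sum and recalls two facts about binomial coefficients. Theorem \ref{main} and Corollary \ref{cor} are proved in Section \ref{proof}. Section \ref{examples} treats the examples from knot theory and the primes dividing $M$.

\section{Preliminaries}\label{prelim}

From now on we abbreviate $P:=P_{a,b,\chi}$, $H:=H_{a,b,\chi}$, and $y(x):=(x^2-a^2)/b$.

\subsection{A finite formula for the sequence $H_{a,b,\chi}(N)$}

\begin{lemma}\label{finite}
Let $N\geq0$ and $K:=2N+4$. There are constants $c_0,\ldots,c_{K-1}\in\Z[1/M]$ such that
\begin{equation}\label{trunc}
P(q)=\sum_{x=0}^{K-1}c_x\,x\,q^{y(x)}+O\left((1-q)^{N+1}\right)\qquad(q\to1^-).
\end{equation}
Consequently the expansion \eqref{Hdef} exists, and
\begin{equation}\label{formula}
H(N)=(-1)^N\sum_{x=0}^{K-1}c_x\,x\binom{y(x)}{N}.
\end{equation}
\end{lemma}

\begin{proof}
If a function $\Z\to\Z[1/M]$ has period $M$ and mean value zero, then its partial sums have period $M$. Subtracting their mean gives another function of the same kind. Starting from $\chi_0:=\chi$, we thus obtain $M$-periodic functions $\chi_k\colon\Z\to\Z[1/M]$ with
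\[
\chi_k(x)=\chi_{k+1}(x)-\chi_{k+1}(x-1).
\]
Put $g(x):=xq^{y(x)}$ and $Dg(x):=g(x)-g(x+1)$. Since $g$ decays rapidly, we may sum by parts $K$ times to get
\[
P(q)=\sum_{x\geq0}\chi_0(x)g(x)=-\sum_{k=0}^{K-1}\chi_{k+1}(-1)\,D^kg(0)+\sum_{x\geq0}\chi_K(x)\,D^Kg(x).
\]
The sum over $k$ has the form $\sum_{x=0}^{K-1}c_xg(x)$, with $c_x\in\Z[1/M]$ independent of $q$.

In the last sum, $\chi_K$ is bounded and
\[
D^Kg(x)=(-1)^K\int_{[0,1]^K}g^{(K)}(x+u_1+\cdots+u_K)\,du_1\cdots du_K.
\]
Writing $q=e^{-t}$ and $G(u):=ue^{-u^2/b}$, we have $g(u)=e^{a^2t/b}\,t^{-1/2}G(u\sqrt t)$. Combining the sum over $x$ with the integral over $u_1$, and then rescaling, we find
\[
\sum_{x\geq0}\left|D^Kg(x)\right|\leq\int_0^\infty\left|g^{(K)}(u)\right|du
=e^{a^2t/b}\,t^{K/2-1}\int_0^\infty\left|G^{(K)}(u)\right|du=O\left(t^{N+1}\right).
\]
As $t\sim1-q$, this proves \eqref{trunc}. The remaining claims follow on inserting the binomial series $q^y=\sum_{k\geq0}(-1)^k\binom yk(1-q)^k$.
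\end{proof}

\subsection{Binomial coefficients}

Directly from the definition $\binom zk=z(z-1)\cdots(z-k+1)/k!$, we have
\begin{equation}\label{absorb}
(y+1)\cdots(y+B)\binom yN=(N+1)\cdots(N+B)\binom{y+B}{N+B}.
\end{equation}
We also recall that $\binom zk\in\Zp$ whenever $z\in\Zp$. Indeed, $z$ is congruent to an integer modulo $k!\,\Zp$, and a product of $k$ consecutive integers is divisible by $k!$.

\section{Proof of Theorem \ref{main} and Corollary \ref{cor}}\label{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Put $d_j:=a^2-jb$. Under either hypothesis, none of $d_1,\ldots,d_B$ is a nonzero square modulo $p$. Since $d_1,\ldots,d_p$ represent all residues, it follows that $B<p$. Moreover, none of $d_1,\ldots,d_B$ is divisible by $p^2$. This is clear under (1). Under (2), $p^2\mid d_j$ would give $-a^2/b\equiv-j\equiv(p-j)+(p-1)p\pmod{p^2}$, that is, $\beta=p-1$.

Now let $x\in\Z$ and $y:=y(x)\in\Zp$, so that $b(y+j)=x^2-d_j$. As $B<p$, at most one of $y+1,\ldots,y+B$ is divisible by $p$. If $y+j$ is, then $d_j\equiv x^2\pmod p$, which forces $p\mid x$. In that case $b(y+j)\equiv-d_j\not\equiv0\pmod{p^2}$. Hence either $(y+1)\cdots(y+B)$ is a unit, or it is divisible by $p$ exactly once and $p\mid x$. In both cases
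\[
\frac{x}{(y+1)\cdots(y+B)}\in\Zp.
\]
By \eqref{absorb}, it follows that
\[
\frac{x\binom yN}{(N+1)\cdots(N+B)}=\frac{x}{(y+1)\cdots(y+B)}\binom{y+B}{N+B}\in\Zp.
\]
Since $p\nmid M$, the constants $c_x$ in \eqref{formula} lie in $\Zp$, and \eqref{divis} follows. For $N=p^An-B$, the last factor in \eqref{divis} is $p^An$, which gives the congruence.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
By quadratic reciprocity and Dirichlet's theorem, a nonsquare integer is a nonresidue modulo a set of primes of density $1/2$. Discard the divisors of $bM$ and apply Theorem \ref{main} with $B=1$.
\end{proof}

\section{Examples}\label{examples}

\subsection{The series of Kontsevich and Hikami}

Take $a=1$, $b=24$, and $\chi=\left(\frac{12}{\cdot}\right)$, so that $\xi(N)=-\frac12H(N)$ by \eqref{strange}. For $p\geq5$, the integer $(p^2-1)/24$ represents $-1/24$ modulo $p^2$ and is less than $p(p-1)$, so $\beta\neq p-1$. Theorem \ref{main} therefore gives
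\[
\xi\left(p^An-B\right)\equiv0\pmod{p^A}\quad\text{if }\left(\frac{1-24j}{p}\right)\neq1\text{ for }1\leq j\leq B.
\]
These are the congruences of \cite[Theorem 1.2]{Straub}.

For $0\leq\alpha<m$, Hikami \cite{Hikami} constructed a generalization of $F$ related to the torus knot $T(2,2m+1)$. Its expansion at $q=1$ is that of $-\frac12P_{a,b,\chi}$, where
\[
M=8m+4,\qquad a=2m-2\alpha-1,\qquad b=2M,\qquad\chi=\psi_a+\psi_{-a}-\psi_{M/2-a}-\psi_{M/2+a}.
\]
Theorem \ref{main} applies to every $p\nmid b$, with nothing to check about $\chi$ beyond its mean value. For instance, when $m=2$ and $\alpha=0$, the numbers $d_j=9-40j$ with $1\leq j\leq4$ are congruent modulo $13$ to the nonresidues $8,7,6,5$. Thus $H(13^An-B)\equiv0\pmod{13^A}$ for $1\leq B\leq4$, as in \cite[Section 4]{GKR}.

\subsection{Primes dividing the period}\label{counter}

Let $M=9$, $a=0$, $b=1$, and
\[
\chi:=(\psi_1-\psi_4)+(\psi_8-\psi_5).
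\]
This function is good (take $C=4$ in both differences), and
\[
P(q)=q-4q^{16}-5q^{25}+8q^{64}+\cdots\in\Z[[q]].
\]
For $p=3$ we have $p\nmid b$, $\left(\frac{a^2-b}{3}\right)=-1$, and $\beta=0$. Both parts of \cite[Theorem 1.1]{GKR}, as stated there, would therefore give $H(2)\equiv0\pmod3$.

To compute $H(2)$ by hand, it is quickest to use the standard expansion in terms of Bernoulli polynomials (see \cite[Section 3]{AKL}),
\[
\sum_{n\geq1}n\chi(n)e^{-n^2t}\sim\sum_{k\geq0}\ell_k\frac{(-t)^k}{k!},\qquad
\ell_k:=-\frac{M^{2k+1}}{2k+2}\sum_{r=1}^{M}\chi(r)B_{2k+2}\left(\frac rM\right),
\]
which holds for any $\chi$ of period $M$ and mean value zero. With $w:=z(1-z)$, we have
\[
B_2(z)=\tfrac16-w,\qquad B_4(z)=w^2-\tfrac1{30},\qquad B_6(z)=\tfrac1{42}-\tfrac12w^2-w^3.
\]
Here $w=8/81$ for $r=1,8$, and $w=20/81$ for $r=4,5$. This gives $\ell_0=-4/3$, $\ell_1=56/3$, and $\ell_2=-2344/3$. Since $t=(1-q)+\frac12(1-q)^2+\cdots$, we obtain
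\[
H(2)=\frac{\ell_2-\ell_1}{2}=-400\not\equiv0\pmod3.
\]
So the hypothesis $p\nmid M$ cannot be omitted, even for good $\chi$.

\begin{remark}
The hypothesis can, however, be weakened. Let $p\nmid b$, and write $M=p^eM'$ with $p\nmid M'$. Theorem \ref{main} remains true provided that $\chi$ has mean value zero on each residue class modulo $p^e$. To see this, write
\[
P(q)=\sum_{r=0}^{p^e-1}\ \sum_{x\geq0}\chi(r+p^ex)\,g(r+p^ex).
\]
Each function $x\mapsto\chi(r+p^ex)$ has period $M'$ and mean value zero. The proof of Lemma \ref{finite} therefore applies to each inner sum, with the integral bound multiplied by the constant $p^{e(K-1)}$. This yields \eqref{formula} with a longer finite sum and with $c_x\in\Z[1/M']\subset\Zp$, which is all that Section \ref{proof} uses.
\end{remark}

\end{document}
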